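\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}
\usepackage[left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BH}{\mathbb{B}(\mathcal{H})}
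\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Rigidity of non-compact quantum isometries\\ in Riemannian and pseudo-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Goswami and Roy that a locally compact quantum group acting faithfully and isometrically on a connected Riemannian manifold is a classical group. The manifold need not be compact or complete. The main step applies to a single operator-valued homomorphism preserving a metric of any signature. Non-degeneracy of the metric forces its differential to be central, and the Levi-Civita connection then carries commutativity from point to point. The method also shows that a Hopf algebra is commutative if it coacts inner faithfully on an irreducible affine variety and preserves a non-degenerate second-order operator.
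\end{abstract}

\section{Introduction}

A set with four points has genuine quantum symmetries \cite{Wang}, and so do some connected compact spaces \cite{Huang}. Connected manifolds are more rigid. Goswami \cite{G09} calls an action on a Riemannian manifold isometric when it commutes with the Laplacian, and Goswami and Joardar \cite{GJ} proved that a compact quantum group acting faithfully and isometrically on a compact connected manifold is a group. This was extended to smooth actions in \cite{G20}, and to actions preserving the geodesic distance in \cite{CG}. In all three papers both the quantum group and the manifold are compact.

Without compactness, the manifold structure alone gives no rigidity. Goswami and Roy \cite{GR} constructed genuine locally compact quantum groups, some not of Kac type, which act faithfully and ergodically on connected manifolds. They observed that none of these actions is isometric, and conjectured that the theorem of \cite{GJ} remains true in the non-compact setting. The Haar state and the Peter--Weyl decomposition, on which the compact theory relies, are not available there. We know of no previous solution.

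We prove the conjecture in Theorem \ref{thm:GR}: \emph{a locally compact quantum group acting faithfully and isometrically on a connected Riemannian manifold is a Lie group acting by isometries}. We assume neither completeness of the manifold nor any regularity or unimodularity of the quantum group.

Our use of non-degeneracy in indefinite signature was suggested by the work of Flamant, Mesland and Rennie \cite{FMR} on noncommutative Levi-Civita connections. They show that for a \emph{centred} bimodule of one-forms, meaning one generated by its central elements, strong non-degeneracy of the metric can take over the role of positivity. When the junk two-tensors are symmetric, central one-forms are dual to a Lie algebra of derivations, and uniqueness of the Levi-Civita connection can be read off on the dual side. We consider centredness for operator-valued one-forms on a manifold, made into a bimodule by a quantum isometry.

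In our situation centredness has to be proved. For a definite metric this is a short positivity argument, familiar from the compact case. Proposition \ref{prop:cancel} and Theorem \ref{thm:centred} obtain it in every signature, from non-degeneracy and an antisymmetrised Hochschild cycle like the orientation cycle of \cite{Connes}. It follows that all derivatives of a quantum isometry at one point commute, and that the Levi-Civita connection is preserved. For compact quantum groups, statements of these two kinds go back to \cite{GJ}. To compare different points, we dualise to the tangent bundle and solve a transport equation along the geodesic flow.

None of these steps uses a coproduct. The outcome is Theorem \ref{thm:families}: a smooth quantum family of metric-preserving maps from a connected pseudo-Riemannian manifold to a complete or compact one of the same dimension is classical. This fails for general incomplete targets, and the quantum group structure is used only to deal with incompleteness. In the Riemannian case smoothness follows from commutation with the Laplacian. In indefinite signature it is a hypothesis.

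There is a parallel algebraic question. Etingof and Walton \cite{EW} showed that semisimple Hopf actions on commutative domains factor through groups, while infinite-dimensional noncommutative Hopf algebras can coact inner faithfully on polynomial rings \cite{Manin,WW}. Commutativity is restored in \cite{EGMW} when the coaction preserves a quadratically independent generating space and a non-degenerate form on it. In Theorem \ref{thm:Hopf} and Corollary \ref{cor:variety} we treat arbitrary Hopf algebras, non-linear coactions and curved metrics, with no $*$-structure.

Section \ref{sec:background} fixes the definitions. Section \ref{sec:centred} proves centredness and constructs the dual tangent maps. The rigidity theorems are in Section \ref{sec:LC}, which ends with examples showing the role of the hypotheses. Appendix \ref{sec:app} contains three lemmas on operators.

Algebras are complex, and manifolds are second countable, without boundary and of positive dimension. Repeated upper and lower indices are summed.

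\section{Background}
\label{sec:background}

\subsection{Metrics and algebra-valued one-forms}

Let $(M,g)$ be a pseudo-Riemannian manifold with Levi-Civita connection $\nabla$. We consider smooth functions $F:M\to\B$ in two settings. Either $\B=\BH$ for a Hilbert space $\cH$ and smoothness refers to the norm, or $\B$ is any unital algebra and $F$ takes values in a finite-dimensional subspace. In local coordinates we write
\[
\nabla_iF=\partial_iF,\qquad \nabla^iF=g^{ij}\partial_jF,\qquad \nabla_{ij}F=(\nabla\dee F)(\partial_i,\partial_j),\qquad \cL F=g^{ij}\nabla_{ij}F.
\]
Each derivative acts only on the function immediately following it. Since $\nabla$ is torsion-free, $\nabla_{ij}F=\nabla_{ji}F$. The Leibniz rule gives
\begin{equation}
\label{eq:Leibniz}
\cL(FH)=(\cL F)H+2\,\nabla^iF\,\nabla_iH+F(\cL H).
\end{equation}
For scalar functions put $\Gamma(f,h)=\nabla^if\,\nabla_ih$ and $\Hess(f;p,q)=\nabla_{ij}f\,\nabla^ip\,\nabla^jq$. On gradients, the Koszul formula takes the well-known form (see \cite{BGL})
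\begin{equation}
\label{eq:Koszul}
2\Hess(f;p,q)=\Gamma(\Gamma(f,p),q)+\Gamma(\Gamma(f,q),p)-\Gamma(\Gamma(p,q),f).
\end{equation}
We use the same symbols on a second pseudo-Riemannian manifold $N$.

\begin{definition}
\label{def:metric}
Let $\A$ be an algebra of smooth functions on $N$ which is closed under $\Gamma$, and let $\alpha$ be a homomorphism from $\A$ to the smooth $\B$-valued functions on $M$. We always denote the images of $f,h,k,p,q\in\A$ by $F,H,K,P,Q$. We say that $\alpha$ \emph{preserves the metric} if
\begin{equation}
\label{eq:metric}
\nabla^iF\,\nabla_iH=\alpha(\Gamma(f,h))\qquad\mbox{for all }f,h\in\A,
\end{equation}
and that $\alpha$ is \emph{centred} if $[F,\nabla_iH]=0$ for all $f,h\in\A$ and all $i$.
\end{definition}

\begin{remark}
The $\B$-valued one-forms on $M$ form an $\A$-bimodule through $\alpha$. Centredness says that each $\dee H$ lies in its centre. These forms then generate a centred bimodule in the sense of \cite{FMR,Skeide}.
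\end{remark}

\begin{lemma}
\label{lem:balanced}
If $\alpha$ preserves the metric, then $(\nabla^iF)\,K\,(\nabla_iH)=\alpha(k\,\Gamma(f,h))$ for all $f,h,k\in\A$.
\end{lemma}

\begin{proof}
We have $K\nabla_iH=\nabla_i(KH)-(\nabla_iK)H$. By \eqref{eq:metric}, the left side of the claimed identity is therefore the image of $\Gamma(f,kh)-\Gamma(f,k)h=k\,\Gamma(f,h)$.
\end{proof}

\subsection{Quantum families of maps}

The following is a smooth, represented version of the quantum families of maps studied in \cite{Soltan}.

\begin{definition}
\label{def:family}
A \emph{smooth family} from $M$ to $N$ is a collection of non-degenerate $*$-representations $\alpha_x:C_0(N)\to\BH$, $x\in M$, such that $\alpha(f):x\mapsto\alpha_x(f)$ is norm-smooth for each $f\in C_c^\infty(N)$. It is an \emph{isometric family} if it preserves the metric, with $\A=C_c^\infty(N)$. It is \emph{classical} if $[\alpha_x(f),\alpha_{x'}(h)]=0$ for all $x,x'\in M$ and $f,h\in C_0(N)$.
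\end{definition}

We extend each $\alpha_x$ to bounded Borel functions, and write $\supp\alpha_x\subset N$ for the support of its spectral measure. If $r$ is bounded and continuous, then $x\mapsto\alpha_x(r)$ is strongly continuous. Indeed, for $f\in C_0(N)$,
\[
\alpha_x(r)\alpha_{x_0}(f)=\alpha_x(rf)+\alpha_x(r)\big(\alpha_{x_0}(f)-\alpha_x(f)\big)\longrightarrow\alpha_{x_0}(r)\alpha_{x_0}(f)\qquad\mbox{as }x\to x_0,
\]
and $\alpha_{x_0}$ is non-degenerate.

For Riemannian metrics, commutation with the Laplacian in a weak sense already gives smoothness.

\begin{lemma}
\label{lem:regular}
Let $M$ and $N$ be Riemannian, and let $\alpha:C_0(N)\to L^\infty(M)\,\overline{\ox}\,\BH$ be a $*$-homomorphism. For $\omega\in\BH_*$ put $\alpha_\omega=(\id\ox\omega)\circ\alpha$, and suppose that, as distributions on $M$,
\begin{equation}
\label{eq:weak}
\cL\,\alpha_\omega(f)=\alpha_\omega(\cL f)\qquad\mbox{for all }f\in C_c^\infty(N),\ \omega\in\BH_*.
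\end{equation}
Then $\alpha(f)$ is given by a norm-smooth function $F$ for each $f\in C_c^\infty(N)$, and $\alpha$ preserves the metric. For real $f$ and $v\in TM$ we have $\|\dee F(v)\|\leq\|\dee f\|_\infty|v|$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:weak} gives $\|\cL^m\alpha_\omega(f)\|_\infty\leq\|\omega\|\,\|\cL^mf\|_\infty$ for all $m\geq0$. By interior elliptic estimates and Sobolev embedding, $\alpha_\omega(f)$ is smooth, and each of its derivatives is locally bounded by a constant times $\|\omega\|$. So $\omega\mapsto\partial^\beta\alpha_\omega(f)(x)$ defines a bounded operator for each multi-index $\beta$. By Taylor's theorem, applied uniformly in $\|\omega\|\leq1$, these operators are the norm derivatives of a function $F$ representing $\alpha(f)$.

Continuous representatives are unique. Hence $f\mapsto F$ is a contractive $*$-homomorphism and $\cL F=\alpha(\cL f)$. Comparing \eqref{eq:Leibniz} on $M$ and on $N$ yields \eqref{eq:metric}. For real $f$ the operators $\nabla_iF$ are self-adjoint, and in an orthonormal basis $\sum_i(\nabla_iF)^2=\alpha(|\dee f|^2)\leq\|\dee f\|_\infty^2$. This gives the estimate.
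\end{proof}

\subsection{Isometric actions of locally compact quantum groups}

Let $\GG$ be a locally compact quantum group in the sense of \cite{KV}. It has a reduced $C^*$-algebra $C_0(\GG)$ and a von Neumann algebra $L^\infty(\GG)$, both acting on $\cH=L^2(\GG)$, and a coproduct $\Delta$. If $L^\infty(\GG)$ is commutative, then $\GG$ is a locally compact group. The only other fact that we need is \cite[Lemma 6.4]{KV}.

\begin{lemma}[\cite{KV}]
\label{lem:KV}
A projection $e\in L^\infty(\GG)$ with $\Delta(e)\leq e\ox1$ is equal to $0$ or $1$.
\end{lemma}

\begin{definition}
\label{def:action}
An \emph{action} of $\GG$ on $M$ is a non-degenerate $*$-homomorphism $\alpha$ from $C_0(M)$ to the multiplier algebra of $C_0(M)\ox C_0(\GG)$ such that
\[
(\alpha\ox\id)\circ\alpha=(\id\ox\Delta)\circ\alpha,\qquad \overline{\mathrm{span}}\ \alpha(C_0(M))(1\ox C_0(\GG))=C_0(M)\ox C_0(\GG).
\]
Evaluation at $x\in M$ gives a non-degenerate representation $\alpha_x$ of $C_0(M)$ by multipliers of $C_0(\GG)$. The action is \emph{faithful} if the operators $\alpha_x(f)$ generate the von Neumann algebra $L^\infty(\GG)$. When $M$ is Riemannian, the action is \emph{isometric} if \eqref{eq:weak} holds.
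\end{definition}

\begin{remark}
Condition \eqref{eq:weak} is the commutation with the Laplacian of \cite{G09,GR}. We impose it only on test functions, so no choice of domain for $\cL$ is involved. Our faithfulness condition is implied by generation in the norm or strict topology. By Lemma \ref{lem:regular}, an isometric action is an isometric family from $M$ to itself.
\end{remark}

\section{Centredness of isometric families}
\label{sec:centred}

Throughout this section $\alpha$ is an isometric family from $M$ to $N$, where $\dim M=\dim N=n$. The signatures are arbitrary.

\subsection{Non-degeneracy in place of positivity}

Lemma \ref{lem:balanced} shows that the one-form $[K,\dee H]$ is orthogonal to every $\dee F$, and hence to itself. For a definite metric this forces it to vanish. For an indefinite metric we need to know that the forms $\dee F$ have no non-zero annihilator. Equation \eqref{eq:metric} only provides a one-sided inverse for a square matrix of operators, which is not enough when $\cH$ is infinite-dimensional. The missing information comes from second derivatives.

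\begin{proposition}
\label{prop:cancel}
Let $x\in M$ and $\zeta^1,\dots,\zeta^n\in\cH$. If $\nabla_iF(x)\,\zeta^i=0$ for all $f\in C_c^\infty(N)$, then every $\zeta^i$ is zero.
\end{proposition}

\begin{proof}
Fix coordinates near $x$ and write
\[
\pi(f)=F(x),\qquad\delta_i(f)=\partial_iF(x),\qquad\delta^i=g^{ij}(x)\delta_j,\qquad\delta_{ij}(f)=\partial_i\partial_jF(x).
\]
Since $\pi$ is non-degenerate, the weak closure $\cR$ of $\pi(C_c^\infty(N))$ is a commutative von Neumann algebra containing $1$. Lemma \ref{lem:balanced} and weak continuity give
\begin{equation}
\label{eq:balancedR}
\delta^i(f)\,c\,\delta_i(h)=c\,\pi(\Gamma(f,h)),\qquad c\in\cR.
\end{equation}
From $\delta_i(f)\pi(k)=\delta_i(fk)-\pi(f)\delta_i(k)$ and the hypothesis we likewise obtain
\begin{equation}
\label{eq:killR}
\delta_i(f)\,c\,\zeta^i=0,\qquad c\in\cR.
\end{equation}

Choose $f_1,\dots,f_n\in C_c^\infty(N)$, and for $I=(i_1,\dots,i_n)$ define
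\[
\Omega_I=\sum_{s\in S_n}\sgn(s)\,\delta_{i_1}(f_{s(1)})\cdots\delta_{i_n}(f_{s(n)}),\qquad
\Theta^I=\delta^{i_n}(f_n)\cdots\delta^{i_1}(f_1).
\]
Let $w=\det(\Gamma(f_a,f_b))_{a,b}$ be the Gram determinant. For every unitary $u\in\cR$ we have
\begin{equation}
\label{eq:two}
\sum_I\Theta^I\,u\Omega_Iu^*=\pi(w),\qquad\qquad\sum_{j}u\,\Omega_{(i_1,\dots,i_{n-1},j)}\,u^*\zeta^j=0.
\end{equation}
The first identity follows by applying \eqref{eq:balancedR} $n$ times, starting from the middle of the product. The second follows from \eqref{eq:killR}.

Now average over $u$ using the map $E$ of Lemma \ref{lem:alternating}. By that lemma $E(\Omega_I)$ is alternating in $I$. There are $n$ indices, each taking $n$ values, so $E(\Omega_I)=\varepsilon_ID$ for a single operator $D$, where $\varepsilon_I$ is the permutation symbol. The averages of \eqref{eq:two} give
\[
\Big(\sum_I\varepsilon_I\Theta^I\Big)D=\pi(w),\qquad\qquad D\zeta^j=0\quad\mbox{for all }j.
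\]
Hence $\pi(w)\zeta^j=0$. The metric on $N$ is non-degenerate and $\dim N=n$, so the Gram determinants $w$ have no common zero. They therefore generate a dense ideal of $C_0(N)$, and non-degeneracy of $\pi$ gives $\zeta^j=0$.
\end{proof}

\begin{theorem}
\label{thm:centred}
The family $\alpha$ is centred. Moreover, for each $x\in M$ the operators $\partial^\beta F(x)$, where $f\in C_c^\infty(N)$ and $\beta$ is any multi-index, generate a commutative $C^*$-algebra $\cC_x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:balanced},
\[
\nabla_iF\,[K,\nabla^iH]=\alpha(k\,\Gamma(f,h))-\alpha(\Gamma(f,h))K=0.
\]
Applying Proposition \ref{prop:cancel} to $\zeta^i=[K,\nabla^iH](x)\xi$, with $\xi\in\cH$ arbitrary, shows that $\alpha$ is centred.

Work in a chart. We prove by induction on $m$ that $[\partial^\beta F,\partial^\gamma H]$ vanishes identically for all $f,h$ whenever $|\beta|+|\gamma|\leq m$. The case $m=1$ has just been proved. Assume the statement for some $m\geq1$. Differentiating the relations of total order $m$ allows us to move derivatives from one side of the commutator to the other, so
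\begin{equation}
\label{eq:move}
[\partial^\beta F,\partial^\gamma H]=(-1)^{|\beta|}[F,\partial^{\beta+\gamma}H],\qquad|\beta|+|\gamma|=m+1.
\end{equation}
Any $\mu$ with $|\mu|=m+1$ can be written as $\beta+\gamma$ with $|\beta|=1$ and $|\gamma|=m$. By the inductive hypothesis $F$ commutes with $\partial^\beta F$ and with $\partial^\gamma H$, so \eqref{eq:move} gives $[F,[F,\partial^\mu H]]=0$. For real $f$, Lemma \ref{lem:KS} yields $[F,\partial^\mu H]=0$, and the same holds for all $f$ by linearity. Now \eqref{eq:move} completes the induction. The set of generators is closed under adjoints, so $\cC_x$ is commutative.
\end{proof}

\subsection{Dualising central one-forms}

The algebra $\cC_x$ is independent of the chart, and it acts non-degenerately on $\cH$ because it contains $\alpha_x(C_0(N))$. Let $\Sigma_x$ be its space of characters, and $\mathsf{E}_x$ its spectral measure on $\Sigma_x$. The next result plays the role of the duality between central one-forms and bilinear vector fields in \cite[Section 3]{FMR}.

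\begin{proposition}
\label{prop:dual}
For each $\chi\in\Sigma_x$ there are a point $y_\chi\in\supp\alpha_x$ and a bijective linear isometry $J_\chi:T_xM\to T_{y_\chi}N$ such that
\begin{equation}
\label{eq:J}
\chi(F(x))=f(y_\chi),\qquad\chi(\dee F(v))=\dee f(J_\chi v),\qquad f\in C_c^\infty(N),\ v\in T_xM.
\end{equation}
For fixed $v$, the map $\chi\mapsto J_\chi v$ is continuous from $\Sigma_x$ to $TN$.
\end{proposition}

\begin{proof}
Given $f$, choose $k\in C_c^\infty(N)$ with $fk=f$. If $m>|\beta|$, every term in the Leibniz expansion of $\partial^\beta F=\partial^\beta(FK^m)$ contains an undifferentiated factor $K$. So $\chi\circ\alpha_x=0$ would imply $\chi=0$. Thus $\chi\circ\alpha_x$ is evaluation at a point $y_\chi$, which lies in $\supp\alpha_x$.

The functional $f\mapsto\chi(\dee F(v))$ is a real point derivation at $y_\chi$. It is therefore a tangent vector $J_\chi v$, depending linearly on $v$. Applying $\chi$ to \eqref{eq:metric} shows that the transpose $J_\chi^t:T^*_{y_\chi}N\to T^*_xM$ preserves the metrics. It is injective by non-degeneracy, and bijective because the dimensions agree. Hence $J_\chi$ is a bijective isometry. Continuity follows from \eqref{eq:J}.
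\end{proof}

\begin{definition}
\label{def:lift}
The \emph{tangent lift} of $\alpha$ at $v\in T_xM$ is the unital $*$-representation
\[
\rho_v(\phi)=\int_{\Sigma_x}\phi(J_\chi v)\,\dee\mathsf{E}_x(\chi)
\]
of the bounded Borel functions $\phi$ on $TN$. It takes values in the commutative von Neumann algebra $\cC_x''$.
\end{definition}

We regard functions and one-forms on $N$ as functions on $TN$. With this convention, $\rho_v(f)=\alpha_x(f)$ for $f\in C_0(N)$.

\section{Levi-Civita connections and rigidity}
\label{sec:LC}

Theorem \ref{thm:centred} says nothing about operators attached to different points. We now use the Levi-Civita connection to compare them.

\subsection{Invariance of the Levi-Civita connection}

We first carry out the usual uniqueness argument for metric torsion-free connections with noncommuting coefficients. The lemma applies in both settings of Definition \ref{def:metric}.

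\begin{lemma}
\label{lem:Koszul}
Suppose that $\alpha$ preserves the metric and that, for all $f,h\in\A$,
\begin{equation}
\label{eq:comm-hyp}
[\nabla_iF,\nabla_jH]=0,\qquad[\nabla_{ij}F,\nabla^jH]=0.
\end{equation}
Then for all $f,p,q\in\A$,
\begin{equation}
\label{eq:Hess}
\nabla_{ij}F\,\nabla^iP\,\nabla^jQ=\alpha(\Hess(f;p,q)).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side of \eqref{eq:Hess} by $\{f;p,q\}$. It is symmetric in $p,q$, by the first relation in \eqref{eq:comm-hyp} and the symmetry of $\nabla_{ij}F$. Using \eqref{eq:metric} twice, then $\nabla g=0$, and then \eqref{eq:comm-hyp}, we find
\begin{align*}
\alpha\big(\Gamma(\Gamma(f,q),p)\big)&=\nabla_i\big(\nabla^jF\,\nabla_jQ\big)\,\nabla^iP\\
&=\big(\nabla_{ij}F\,\nabla^jQ+\nabla^jF\,\nabla_{ij}Q\big)\nabla^iP=\{f;p,q\}+\{q;p,f\}.
\end{align*}
Substituting this into the three terms of \eqref{eq:Koszul} leaves $2\{f;p,q\}$.
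\end{proof}

\begin{proposition}
\label{prop:LC}
Let $\alpha$ be an isometric family between manifolds of the same dimension. For $v\in T_xM$, $\chi\in\Sigma_x$ and $f\in C_c^\infty(N)$,
\[
\chi\big((\nabla\dee F)(v,v)\big)=(\nabla\dee f)(J_\chi v,J_\chi v).
\]
\end{proposition}

\begin{proof}
Theorem \ref{thm:centred} gives \eqref{eq:comm-hyp}. Choose a real $p\in C_c^\infty(N)$ whose gradient at $y_\chi$ is $J_\chi v$. Since $J_\chi$ is an isometry, $\chi(\dee P(v'))=\dee p(J_\chi v')=g(v,v')$ for all $v'\in T_xM$. That is, $\chi(\nabla^iP(x))=v^i$. Now apply $\chi$ to \eqref{eq:Hess} with $q=p$.
\end{proof}

\subsection{Transport along geodesics}

We keep the assumptions of Section \ref{sec:centred}. Let $\Xi$ be the geodesic vector field on $TN$ and $\Phi_t$ its local flow. Let $\cE\subset TN$ be the open set on which $\Phi_1$ is defined, which is the domain of the exponential map. For $f\in C^\infty(N)$ and $w\in TN$ we have
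\begin{equation}
\label{eq:spray}
\Xi f=\dee f,\qquad(\Xi\,\dee f)(w)=(\nabla\dee f)(w,w).
\end{equation}

\begin{lemma}
\label{lem:transport}
Let $\gamma:[0,1]\to M$ be a geodesic and put $\rho_t=\rho_{\dot\gamma(t)}$. For $\phi\in C_c^\infty(TN)$, the function $t\mapsto\rho_t(\phi)$ is $C^1$ in norm, and
\[
\frac{\dee}{\dee t}\rho_t(\phi)=\rho_t(\Xi\phi).
\]
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\phi$ is supported over a chart. Choose a real $f_0\in C_c^\infty(N)$, supported in the chart, with $f_0\phi=\phi$. Choose real $f_1,\dots,f_n\in C_c^\infty(N)$ which agree with the coordinates near $\supp f_0$. If $\phi_0\in C_c^\infty(\RR^{2n})$ is the coordinate expression of $\phi$, then on all of $TN$
\[
\phi=f_0\cdot\phi_0(f_1,\dots,f_n,\dee f_1,\dots,\dee f_n).
\]
Thus $\phi=\psi\circ z$, where $\psi$ is smooth and $z=(f_0,\dots,f_n,\dee f_1,\dots,\dee f_n):TN\to\RR^{2n+1}$.

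Let $Y(t)$ be the corresponding tuple of self-adjoint operators, with entries $\alpha_{\gamma(t)}(f_a)$ and $\frac{\dee}{\dee t}\alpha_{\gamma(t)}(f_a)$. The entries of $Y(t)$ and $\dot Y(t)$ lie in $\cC_{\gamma(t)}$. As $\gamma$ is a geodesic, $\frac{\dee^2}{\dee t^2}F(\gamma(t))=(\nabla\dee F)(\dot\gamma,\dot\gamma)$. So \eqref{eq:J}, Proposition \ref{prop:LC} and \eqref{eq:spray} give
\[
\chi(Y(t))=z(J_\chi\dot\gamma(t)),\qquad\chi(\dot Y(t))=(\Xi z)(J_\chi\dot\gamma(t)),\qquad\chi\in\Sigma_{\gamma(t)}.
\]
The first equality shows that $\rho_t(\phi)=\psi(Y(t))$. By Lemma \ref{lem:chain} its derivative is $\sum_b(\partial_b\psi)(Y(t))\,\dot Y_b(t)$. By the second equality and the scalar chain rule, this is $\rho_t(\Xi\phi)$.
\end{proof}

\begin{proposition}
\label{prop:exp}
Let $v\in T_xM$ lie in the domain of the exponential map, and suppose that $J_\chi v\in\cE$ for every $\chi\in\Sigma_x$. Then
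\[
\alpha_{\exp v}(f)=\int_{\Sigma_x}f(\exp J_\chi v)\,\dee\mathsf{E}_x(\chi)\in\cC_x'',\qquad f\in C_0(N).
\]
\end{proposition}

\begin{proof}
Take $\gamma(t)=\exp(tv)$ in Lemma \ref{lem:transport}. For $\phi\in C_c^\infty(\Phi_1(\cE))$ put $\phi_t=\phi\circ\Phi_{1-t}$, extended by zero. This is a smooth compactly supported function on $[0,1]\times TN$, and $\partial_t\phi_t=-\Xi\phi_t$. We have
\[
\frac{\rho_{t+s}(\phi_{t+s})-\rho_t(\phi_t)}{s}=\rho_{t+s}\Big(\frac{\phi_{t+s}-\phi_t}{s}\Big)+\frac{\rho_{t+s}(\phi_t)-\rho_t(\phi_t)}{s}.
\]
The representations are contractive, so by Lemma \ref{lem:transport} the right side tends to $-\rho_t(\Xi\phi_t)+\rho_t(\Xi\phi_t)=0$ as $s\to0$. Hence $\rho_1(\phi)=\rho_0(\phi\circ\Phi_1)$.

It follows that, on the open set $\Phi_1(\cE)$, the spectral measure of $\rho_1$ is the image under $\Phi_1$ of the spectral measure of $\rho_0$. By hypothesis $\rho_0(1_\cE)=1$. Thus $\rho_1(1_{\Phi_1(\cE)})=1$, and the complement of $\Phi_1(\cE)$ is null for $\rho_1$. So $\rho_1(\phi)=\rho_0(\phi\circ\Phi_1)$ for every bounded Borel function $\phi$ on $TN$, and we take $\phi=f$.
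\end{proof}

\begin{theorem}
\label{thm:families}
Let $M$ and $N$ be pseudo-Riemannian manifolds of the same dimension, with $M$ connected, and let $\alpha$ be an isometric family from $M$ to $N$. Then $\alpha$ is classical in each of the following cases:
\begin{enumerate}
\item $N$ is geodesically complete;
\item $N$ is compact;
\item the zero section of $TM$ has an open neighbourhood $\cW$ such that $J_\chi v\in\cE$ for all $x\in M$, $v\in\cW\cap T_xM$ and $\chi\in\Sigma_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first condition implies the third, since then $\cE=TN$. So does the second. To see this, choose real functions $f_1,\dots,f_m$ embedding $N$ in $\RR^m$. By compactness there is an $\epsilon>0$ such that $w\in\cE$ whenever $\max_a|\dee f_a(w)|<\epsilon$. By \eqref{eq:J} we may take $\cW=\{v:\max_a\|\dee\alpha(f_a)(v)\|<\epsilon\}$.

Assume the third condition. The map sending $v\in T_xM$ to $(x,\exp v)$ is a local diffeomorphism along the zero section. So each point of $M$ has an open neighbourhood $V$ such that, for all $x,x'\in V$, we have $x'=\exp v$ for some $v\in\cW\cap T_xM$. Proposition \ref{prop:exp} gives $\alpha_{x'}(f)\in\cC_x''$ for all $x,x'\in V$. Differentiating in $x'$ gives $\cC_{x'}\subset\cC_x''$, and by symmetry $\cC_{x'}''=\cC_x''$.

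Thus $x\mapsto\cC_x''$ is locally constant, and so constant. This one von Neumann algebra contains every $\alpha_x(f)$, and it is commutative by Theorem \ref{thm:centred}.
\end{proof}

\subsection{The Goswami--Roy conjecture}

For complete manifolds the conjecture now follows from Lemma \ref{lem:regular} and Theorem \ref{thm:families}. In general we must show that an isometric action cannot move a point arbitrarily close to the metric boundary.

Let $M$ be a connected Riemannian manifold. Call a real function $f\in C_c^\infty(M)$ \emph{admissible} if $f\leq1$ and $\|\dee f\|_\infty\leq1$, and put
\[
r(x)=\sup\{f(x):\ f\mbox{ admissible}\}.
\]
Then $r:M\to(0,1]$ is $1$-Lipschitz. Moreover,
\begin{equation}
\label{eq:radius}
w\in T_yM\ \mbox{ and }\ |w|<r(y)\quad\Longrightarrow\quad w\in\cE.
\end{equation}
Indeed, choose an admissible $f$ with $f(y)>|w|$. Up to time $1$, the geodesic with initial velocity $w$ cannot leave the compact set $\supp f$. Its speed is constant, so it is defined on $[0,1]$.

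\begin{proposition}
\label{prop:boundary}
Let $\alpha$ be an isometric action of $\GG$ on $M$. There is a continuous function $r':M\to(0,1]$ such that $r=r'(x)$ on $\supp\alpha_x$ for every $x\in M$.
\end{proposition}

\begin{proof}
Since $\alpha(f)(1\ox b)\in C_0(M)\ox C_0(\GG)$ for $b\in C_0(\GG)$, and $C_0(\GG)$ acts non-degenerately on $\cH$, each $\alpha_\omega$ maps $C_0(M)$ to itself.

Let $f$ be admissible, let $\omega$ be a normal state and put $u=\alpha_\omega(f)$. By Lemma \ref{lem:regular}, $u$ is smooth, $u\leq1$ and $\|\dee u\|_\infty\leq1$. Given $\epsilon>0$, choose a smooth $\theta:\RR\to\RR$ vanishing on $(-\infty,\epsilon]$, with $0\leq\theta'\leq1$ and $\theta(s)\geq s-2\epsilon$. As $u\in C_0(M)$, the function $\theta\circ u$ is admissible, so $u-2\epsilon\leq r$. Letting $\epsilon\to0$ and varying $\omega$ gives $\alpha_x(f)\leq r(x)1$. Hence $f\leq r(x)$ on $\supp\alpha_x$, and taking the supremum over $f$ yields
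\begin{equation}
\label{eq:monotone}
r(y)\leq r(x)\qquad\mbox{for all }y\in\supp\alpha_x.
\end{equation}

Fix $c\in\RR$, and let $U=\{r>c\}$ and $f\in C_0(U)$. By \eqref{eq:monotone}, $\alpha_x(f)=0$ for $x\notin U$. So $\alpha_\omega(f)\in C_0(U)$ for every normal functional $\omega$. Now let $x\in M$ be arbitrary and put $e=\alpha_x(1_U)\in L^\infty(\GG)$. Coassociativity gives
\[
(\id\ox\omega)\big(\Delta(\alpha_x(f))\,((1-e)\ox1)\big)=\alpha_x(\alpha_\omega(f))(1-e)=0.
\]
Letting $f$ increase to $1_U$ and using normality of $\Delta$, we obtain $\Delta(e)\leq e\ox1$. By Lemma \ref{lem:KV}, $e$ is $0$ or $1$.

So for every $c$, the spectral projection of $\alpha_x(r)$ for $(c,\infty)$ is trivial. Therefore $\alpha_x(r)$ is a scalar $r'(x)$. The continuous function $r$ then equals $r'(x)$ on the non-empty set $\supp\alpha_x$, and in particular $r'(x)\in(0,1]$. Finally, $r'$ is continuous because $x\mapsto\alpha_x(r)$ is strongly continuous.
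\end{proof}

\begin{theorem}
\label{thm:GR}
Let $\alpha$ be an isometric action of a locally compact quantum group $\GG$ on a connected Riemannian manifold $M$. Then all the operators $\alpha_x(f)$ commute. If the action is faithful, then $\GG$ is a Lie group and $\alpha$ comes from a faithful action of this group by isometries.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:regular}, $\alpha$ is an isometric family. Let $\cW$ be the open set of vectors $v\in T_xM$, $x\in M$, with $|v|<r'(x)$. For such $v$ and $\chi\in\Sigma_x$, Propositions \ref{prop:dual} and \ref{prop:boundary} give
\[
|J_\chi v|=|v|<r'(x)=r(y_\chi).
\]
By \eqref{eq:radius} the third condition of Theorem \ref{thm:families} holds, so $\alpha$ is classical.

Suppose that the action is faithful. Then $L^\infty(\GG)$ is commutative, so $\GG$ is a locally compact group $G$. The homomorphism $\alpha$ is dual to a continuous map $(x,s)\mapsto xs$ from $M\times G$ to $M$, with $(xs)s'=x(ss')$. The density condition in Definition \ref{def:action} makes each map $x\mapsto xs$ injective, so the unit acts trivially. Evaluating the smooth $C_b(G)$-valued functions $F$ and the identity \eqref{eq:metric} at $s$ shows that $x\mapsto xs$ is a smooth isometry.

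If $s$ acts trivially, then translation by $s$ fixes every $\alpha_x(f)$. It therefore fixes $L^\infty(G)$, and $s$ is the unit. Thus $G$ admits a continuous injective homomorphism to the isometry group of $M$, which is a Lie group \cite{MS}. So $G$ is locally compact and has no small subgroups, and hence is a Lie group \cite{MZ}.
\end{proof}

On complete manifolds we can also drop continuity. The next statement applies in particular to von Neumann algebraic actions of locally compact quantum groups.

\begin{corollary}
\label{cor:measurable}
Let $M$ be a complete connected Riemannian manifold, and let $\alpha:L^\infty(M)\to L^\infty(M)\,\overline{\ox}\,\BH$ be a unital normal $*$-homomorphism satisfying \eqref{eq:weak}. Then $\alpha$ takes values in $L^\infty(M)\,\overline{\ox}\,\cR$ for a commutative von Neumann algebra $\cR\subset\BH$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:regular} provides representations $\alpha_x$ of $C_0(M)$. By Theorem \ref{thm:families} and normality, it suffices to show that they are non-degenerate. By completeness there are $f_m\in C_c^\infty(M)$ with $0\leq f_m\leq1$ and $\|\dee f_m\|_\infty\to0$, which are eventually equal to $1$ on each compact set. Then $\alpha_x(f_m)$ converges strongly to the projection $e_x$ onto the essential subspace of $\alpha_x$. The estimate in Lemma \ref{lem:regular} gives $\|\alpha_x(f_m)-\alpha_{x'}(f_m)\|\to0$, so $e_x=e$ is independent of $x$. Now $\alpha(f_m)\leq1\ox e$, while $\alpha(f_m)\to1$ by normality. Hence $e=1$.
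\end{proof}

\begin{corollary}
\label{cor:indefinite}
Let $\GG$ act faithfully on a connected pseudo-Riemannian manifold which is geodesically complete or compact. Suppose that $(\pi\circ\alpha_x)_x$ is an isometric family for every $\pi$ in a separating set of non-degenerate representations of $C_0(\GG)$. Then $\GG$ is a locally compact group.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:families}, each such $\pi$ annihilates the commutators $[\alpha_x(f),\alpha_{x'}(h)]$. These representations also separate the multipliers of $C_0(\GG)$, so $L^\infty(\GG)$ is commutative.
\end{proof}

\begin{remark}
We ask for smoothness in each representation separately because derivatives need not be bounded over the whole group, as Lorentz boosts show. Every classical action by isometries satisfies the hypothesis, with $\pi$ running over the point evaluations. Corollary \ref{cor:indefinite} makes no claim about actions whose derivatives exist only as unbounded operators. The algebraic result below needs no boundedness.
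\end{remark}

\subsection{Coactions of Hopf algebras}

In this subsection $M$ is either a real-analytic pseudo-Riemannian manifold, or a complex manifold with a non-degenerate holomorphic symmetric two-tensor $g$. In the second case ``analytic'' means holomorphic, and all derivatives are holomorphic ones. Lemmas \ref{lem:balanced} and \ref{lem:Koszul} are formal computations and hold in both cases.

A coaction $\alpha:\A\to\A\ox\cQ$ of a Hopf algebra $\cQ$ on a unital algebra $\A$ is always assumed to be a unital homomorphism. It is \emph{inner faithful} if $\alpha(\A)$ is not contained in $\A\ox\cQ'$ for any proper Hopf subalgebra $\cQ'$. We write $S$ for the antipode and $\alpha(h)=\sum h_{(0)}\ox h_{(1)}$.

\begin{theorem}
\label{thm:Hopf}
Let $M$ be connected, let $Z$ be an analytic vector field, and put $L=\cL+Z$. Let $\A$ be a unital algebra of analytic functions with $L\A\subset\A$, whose differentials span the complex cotangent space at each point. If a Hopf algebra $\cQ$ has an inner faithful coaction $\alpha$ on $\A$ with $\alpha\circ L=(L\ox\id)\circ\alpha$, then $\cQ$ is commutative.
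\end{theorem}

Lemma \ref{lem:KS} has no analogue for general algebras. We use instead that the flip on two-tensors is self-adjoint for any metric, as in \cite[Section 3.3]{FMR}, so that the symmetric and antisymmetric tensors are each other's orthogonal complements. For linear coactions this argument appears in \cite{EGMW}.

\begin{lemma}
\label{lem:flip}
Under the hypotheses of Theorem \ref{thm:Hopf}, $\alpha$ preserves the metric, is centred and satisfies \eqref{eq:comm-hyp}. Moreover, for $x\in M$ and $b^1,\dots,b^n\in\cQ$,
\begin{equation}
\label{eq:cancel-alg}
b^i\,\nabla_iH(x)=0\ \mbox{ for all }h\in\A\quad\Longrightarrow\quad b^1=\dots=b^n=0.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:Leibniz} holds with $L$ in place of $\cL$. So $\A$ is closed under $\Gamma$, and $\alpha$ preserves the metric. Differentiating the identity $h\ox1=\sum\alpha(h_{(0)})(1\ox S(h_{(1)}))$ shows that the hypothesis of \eqref{eq:cancel-alg} implies $b^i\nabla_ih(x)=0$ for all $h$. The differentials span, so \eqref{eq:cancel-alg} follows. Lemma \ref{lem:balanced} gives $[K,\nabla^iF]\nabla_iH=0$, and hence $\alpha$ is centred.

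Differentiating $[F,\nabla_jH]=0$ gives $[\nabla_iF,\nabla_jH]=-[F,\nabla_{ij}H]$. Therefore
\begin{equation}
\label{eq:symm}
[\nabla_iF,\nabla_jH]=[\nabla_jF,\nabla_iH].
\end{equation}
For $t=f\ox h$ put $t_{ij}=\nabla_if\,\nabla_jh$ and $U(t)_{ij}=\nabla_iF\,\nabla_jH$, and extend linearly to $t\in\A\ox\A$. In terms of the tensor product coaction $t\mapsto\sum t_{(0)}\ox t_{(1)}$ we have
\begin{equation}
\label{eq:U}
U(t)_{ij}=\sum(t_{(0)})_{ij}\,t_{(1)},\qquad t_{ij}1=\sum U(t_{(0)})_{ij}\,S(t_{(1)}).
\end{equation}
For $s=p\ox q$ and $t=f\ox h$ the contraction $s^{ji}t_{ij}=\Gamma(q,f)\Gamma(p,h)$ lies in $\A$. By \eqref{eq:metric} and Lemma \ref{lem:balanced},
\begin{equation}
\label{eq:pair}
U(s)^{ji}\,U(t)_{ij}=\alpha(s^{ji}t_{ij})\qquad\mbox{for all }s,t\in\A\ox\A.
\end{equation}

Now take $t=f\ox h+h\ox f$ and $s=p\ox q-q\ox p$. By \eqref{eq:symm}, the tensor $U(t)$ is symmetric. Choosing the $t_{(1)}$ linearly independent in \eqref{eq:U}, we see that each tensor field $(t_{(0)})_{ij}$ is symmetric. Since $s^{ji}$ is antisymmetric, \eqref{eq:U} and \eqref{eq:pair} give
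\[
U(s)^{ji}\,t_{ij}=\sum\alpha\big(s^{ji}(t_{(0)})_{ij}\big)S(t_{(1)})=0.
\]
At each point these $t_{ij}$ span the symmetric two-tensors, so $U(s)$ is antisymmetric. Using \eqref{eq:symm} again,
\[
0=U(s)_{ij}+U(s)_{ji}=[\nabla_iP,\nabla_jQ]+[\nabla_jP,\nabla_iQ]=2[\nabla_iP,\nabla_jQ].
\]
This is the first relation in \eqref{eq:comm-hyp}.

Differentiating it gives $T_{ijl}:=[\nabla_{ij}F,\nabla_lH]=-[\nabla_jF,\nabla_{il}H]$. So $T$ is symmetric in $i,j$ and in $i,l$, and hence totally symmetric. As $\cL F=\alpha(Lf)-Z^i\nabla_iF$ commutes with $\nabla_lH$, we have $g^{ij}T_{ijl}=0$. By symmetry $g^{jl}T_{ijl}=0$, which is the second relation in \eqref{eq:comm-hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hopf}]
By Lemmas \ref{lem:flip} and \ref{lem:Koszul}, the identity \eqref{eq:Hess} holds. Fix $x\in M$ and $k\in\A$, and put $c=K(x)\in\cQ$. Choose coordinates $\xi$ centred at $x$. We claim that $[c,F]=O(|\xi|^{m+1})$ for all $f\in\A$ and $m\geq1$. The case $m=1$ follows from centredness.

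Assume the claim for some $m\geq1$, and take the commutator of $c$ with \eqref{eq:Hess}. The commutator with the right side is $O(|\xi|^{m+1})$, and commutators with first derivatives are $O(|\xi|^m)$. Hence
\[
\big(\partial_i\partial_j[c,F]\big)\nabla^iP\,\nabla^jQ=O(|\xi|^m).
\]
The first factor is $O(|\xi|^{m-1})$. So for $|\beta|=m-1$ we obtain
\[
\big(\partial^\beta\partial_i\partial_j[c,F]\big)(x)\,\nabla^iP(x)\,\nabla^jQ(x)=0.
\]
Applying \eqref{eq:cancel-alg} first in $q$ and then in $p$ shows that all derivatives of $[c,F]$ of order $m+1$ vanish at $x$. This proves the claim.

The function $[c,F]$ is analytic and takes values in a finite-dimensional space, so it vanishes on the connected manifold $M$. Thus the elements of $C=\mathrm{span}\{F(x):f\in\A,\ x\in M\}$ commute with each other, and the bicommutant $C''$ of $C$ in $\cQ$ is commutative.

The space $C$ is the coefficient coalgebra of $\alpha$, so it is spanned by the entries of corepresentation matrices. If such a matrix $u$ has entries in $C''$, then so does $S(u)=u^{-1}$, and the transpose of $S(u)$ is again a corepresentation matrix. By induction $S^m(C)\subset C''$ for all $m\geq0$. So the Hopf subalgebra generated by $C$ is commutative, and by inner faithfulness it is $\cQ$.
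\end{proof}

\begin{corollary}
\label{cor:variety}
Let $X$ be an irreducible complex affine variety, possibly singular. Let $L$ be a second-order differential operator on $\mathcal{O}(X)$ with $L(1)=0$, whose principal symbol is a non-degenerate quadratic form at some smooth point. A Hopf algebra with an inner faithful coaction on $\mathcal{O}(X)$ commuting with $L$ is commutative.
\end{corollary}

\begin{proof}
The smooth points at which the symbol is non-degenerate form a non-empty Zariski open set $M$, which is connected and dense. The symbol defines a holomorphic metric on $M$, and $L-\cL$ is a holomorphic vector field. Apply Theorem \ref{thm:Hopf} to $\A=\mathcal{O}(X)$.
\end{proof}

\subsection{Non-classical families}

We finish by showing that none of the three geometric hypotheses of Theorem \ref{thm:families} (metric preservation, control of incompleteness, and equality of dimensions) can simply be omitted.

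\begin{example}
Let $\varphi_1,\varphi_2$ be non-trivial diffeomorphisms of $M$ with disjoint compact supports, and let $e_1,e_2\in M_2(\C)$ be noncommuting projections. Then
\[
\alpha_x(f)=f(x)1+\sum_{a=1}^2\big(f(\varphi_a(x))-f(x)\big)e_a
\]
is a smooth family. Near each point it takes values in a commutative algebra, so it satisfies the conclusion of Theorem \ref{thm:centred}. It is not classical. Thus the metric is needed even after centredness is known, and even when $M$ is compact.
\end{example}

\begin{example}
Let $M=\RR$ and $N=(0,1)$, and choose projections $e_m\in M_2(\C)$, $m\in\mathbb{Z}$, with $[e_0,e_1]\neq0$. For $f\in C_0(N)$, extended by zero to $[0,1]$, put
\[
\tilde f(m+s)=f(s)e_m+f(1-s)(1-e_m),\qquad m\in\mathbb{Z},\ 0\leq s<1.
\]
Let $\alpha_x(f)$ be multiplication by $\tilde f(x+\cdot)$ on $L^2([0,1],\C^2)$. For $f\in C_c^\infty(N)$ the function $\tilde f$ is smooth with bounded derivatives, and $(\tilde f)''=\widetilde{f''}$. So $\alpha$ is an isometric family. The ranges of $\alpha_0$ and $\alpha_1$ do not commute. Hence Theorem \ref{thm:GR} for incomplete manifolds does need the group structure, which entered through Proposition \ref{prop:boundary}.
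\end{example}

\begin{example}
Let $M=\RR^3$ with the Lorentzian metric $\dee s^2+2\,\dee u\,\dee v$, and let $N=\RR$. For a smooth path $A(u)$ of self-adjoint matrices, put $\alpha_{(s,u,v)}(f)=f(s+A(u))$. Since $\partial_vF=0$, this is an isometric family. It is neither centred nor classical if $[A(u),A'(u)]\neq0$ for some $u$. So the equality of dimensions is essential in Proposition \ref{prop:cancel} and Theorem \ref{thm:families}.
\end{example}

\appendix
\section{Commutators and functional calculus}
\label{sec:app}

The tools used here are standard. We include proofs for the precise statements that we need.

Let $\cR\subset\BH$ be a commutative von Neumann algebra. Its unitary group, regarded as a discrete abelian group, has an invariant mean $\mathsf{m}$. Define $E:\BH\to\BH$ by
\[
\langle\xi,E(T)\eta\rangle=\mathsf{m}\big(u\mapsto\langle\xi,uTu^*\eta\rangle\big).
\]
By invariance $E$ takes values in $\cR'$, and by commutativity it is an $\cR$-bimodule map. Hence $E([c,T])=0$ for $c\in\cR$.

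\begin{lemma}
\label{lem:alternating}
Let $\A$ be a commutative algebra and $\pi:\A\to\cR$ a homomorphism. Suppose that the linear maps $\delta_i,\delta_{ij}:\A\to\BH$ satisfy
\begin{align*}
\delta_i(fh)&=\delta_i(f)\pi(h)+\pi(f)\delta_i(h),\\
\delta_{ij}(fh)&=\delta_{ij}(f)\pi(h)+\delta_i(f)\delta_j(h)+\delta_j(f)\delta_i(h)+\pi(f)\delta_{ij}(h).
\end{align*}
Then for $f_1,\dots,f_n\in\A$, the operator
\[
E\Big(\sum_{s\in S_n}\sgn(s)\,\delta_{i_1}(f_{s(1)})\cdots\delta_{i_n}(f_{s(n)})\Big)
\]
is alternating in $i_1,\dots,i_n$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Regard $\BH$ as an $\A$-bimodule through $\pi$. The Hochschild coboundary of an $(m-1)$-cochain $c$ is
\begin{align*}
(bc)(h_1,\dots,h_m)&=\pi(h_1)c(h_2,\dots,h_m)+\sum_{l=1}^{m-1}(-1)^lc(h_1,\dots,h_lh_{l+1},\dots,h_m)\\
&\quad+(-1)^mc(h_1,\dots,h_{m-1})\pi(h_m),
\end{align*}
and $b$ is a graded derivation for the cup product. The hypotheses say that $b\delta_i=0$ and $\delta_i\cup\delta_j+\delta_j\cup\delta_i=-b\delta_{ij}$. So the sum of $\delta_{i_1}\cup\dots\cup\delta_{i_n}$ and the same product with two adjacent indices exchanged is a coboundary $bc$.

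When $bc$ is antisymmetrised, the middle terms cancel because $\A$ is commutative. An $n$-cycle has sign $(-1)^{n-1}$, so the outer terms combine to give
\[
\sum_{s\in S_n}\sgn(s)\,(bc)(f_{s(1)},\dots,f_{s(n)})=\sum_{s\in S_n}\sgn(s)\,\big[\pi(f_{s(1)}),c(f_{s(2)},\dots,f_{s(n)})\big].
\]
This is annihilated by $E$. Exchanging two adjacent indices therefore changes the sign of the operator in the statement.
\end{proof}

The next lemma is an elementary relative of the Kleinecke--Shirokov theorem \cite{Kleinecke}.

\begin{lemma}
\label{lem:KS}
If $A,T\in\BH$ satisfy $A=A^*$ and $[A,[A,T]]=0$, then $[A,T]=0$.
\end{lemma}

\begin{proof}
We have $e^{itA}Te^{-itA}=T+it[A,T]$, and the left side is bounded for $t\in\RR$.
\end{proof}

\begin{lemma}
\label{lem:chain}
Let $Y_1,\dots,Y_m:[0,1]\to\BH$ be self-adjoint and $C^1$ in norm. Suppose that for each fixed $t$ the operators $Y_1(t),\dots,Y_m(t),\dot Y_1(t),\dots,\dot Y_m(t)$ commute. Then for $\psi\in C^\infty(\RR^m)$ the function $\psi(Y(t))$ is $C^1$ in norm, and
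\[
\frac{\dee}{\dee t}\psi(Y(t))=\sum_b(\partial_b\psi)(Y(t))\,\dot Y_b(t).
\]
\end{lemma}

\begin{proof}
For polynomials this follows from the Leibniz rule, which involves only one value of $t$ at a time. In general, approximate $\psi$ by polynomials in the $C^1$ norm on a cube containing the joint spectra of all the $Y(t)$. The corresponding operator-valued functions and their derivatives then converge uniformly in $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{CG} A. Chirvasitu, D. Goswami, \emph{Existence and rigidity of quantum isometry groups for compact metric spaces}, Comm. Math. Phys. \textbf{380} (2020). arXiv:1902.09732.

\bibitem{Connes} A. Connes, \emph{On the spectral characterization of manifolds}, J. Noncommut. Geom. \textbf{7} (2013), 1--82.

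\bibitem{EGMW} P. Etingof, D. Goswami, A. Mandal, C. Walton, \emph{Hopf coactions on commutative algebras generated by a quadratically independent comodule}, Comm. Algebra \textbf{45} (2017). arXiv:1507.08486.

\bibitem{EW} P. Etingof, C. Walton, \emph{Semisimple Hopf actions on commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

\bibitem{FMR} A. Flamant, B. Mesland, A. Rennie, \emph{Comparison of Levi-Civita connections in noncommutative geometry}, arXiv preprint, May 2025.

\bibitem{G09} D. Goswami, \emph{Quantum group of isometries in classical and noncommutative geometry}, Comm. Math. Phys. \textbf{285} (2009), 141--160.

\bibitem{G20} D. Goswami, \emph{Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds}, Adv. Math. \textbf{369} (2020). arXiv:1805.05765.

\bibitem{GJ} D. Goswami, S. Joardar, \emph{Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds}, Geom. Funct. Anal. \textbf{28} (2018). arXiv:1309.1294.

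\bibitem{GR} D. Goswami, S. Roy, \emph{Faithful actions of locally compact quantum groups on classical spaces}, Lett. Math. Phys. \textbf{107} (2017). arXiv:1510.00692.

\bibitem{Huang} H. Huang, \emph{Faithful compact quantum group actions on connected compact metrizable spaces}, J. Geom. Phys. \textbf{70} (2013). arXiv:1202.1175.

\bibitem{Kleinecke} D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem{KV} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{Manin} Yu. I. Manin, \emph{Quantum groups and noncommutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{MS} S. B. Myers, N. E. Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

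\bibitem{Skeide} M. Skeide, \emph{Hilbert modules in quantum electro dynamics and quantum probability}, Comm. Math. Phys. \textbf{192} (1998), 569--604.

\bibitem{Soltan} P. M. So{\l}tan, \emph{Quantum families of maps and quantum semigroups on finite quantum spaces}, J. Geom. Phys. \textbf{59} (2009), 354--368.

\bibitem{WW} C. Walton, X. Wang, \emph{On quantum groups associated to non-Noetherian regular algebras of dimension 2}, Math. Z. \textbf{284} (2016), 543--574.

\bibitem{Wang} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

\end{thebibliography}

\end{document}
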